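# Absorption cross section of static regular black holes for the electromagnetic field: results valid at all frequencies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the absorption cross section of a test electromagnetic field for the Fan-Wang and Simpson-Visser regular black holes. Its dependence on the regularity parameters has so far been inferred from numerical or WKB calculations on bounded frequency ranges. We prove that its logarithm is Lipschitz in these parameters, with a constant independent of the frequency. For every non-extremal Fan-Wang black hole, it decreases with the charge $q$ at low and at high frequency. For the class with a Maxwell limit, $\nu=1$, and small charge, it decreases at every frequency. This class also mimics a Reissner-Nordström black hole of equal mass with relative error of order $q^2$, uniformly in frequency. That order is optimal, and for $\nu\neq1$ no Reissner-Nordström charge improves on the order of the Schwarzschild approximation. Finally, we show that the decrease with the regularity parameter fails for large $\nu$, and for every Simpson-Visser black hole.

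## I. Introduction

Gravitational wave detections [1] and horizon-scale images [2] have made the exterior of a black hole (BH) accessible to observation. It is therefore natural to ask how the singular solutions of general relativity differ, from outside, from regular black holes (RBHs). Two widely used families of RBHs are the Fan-Wang class [3], which contains the Bardeen and Hayward metrics, and the Simpson-Visser class [4].

The absorption cross section (ACS) is a basic tool for this comparison. For scalar waves, numerical work has shown that RBHs can imitate the Reissner-Nordström (RN) BH [5,6], and that the Simpson-Visser ACS oscillates about the Schwarzschild capture cross section [7]. For the electromagnetic (EM) field, WKB estimates and lower bounds were obtained in [8,9]. The closest work to ours is that of Karmakar [10], who integrated the EM equation numerically and reported three findings:

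1. The Fan-Wang ACS decreases with the charge.
2. The class $\nu=1$ closely resembles RN, while the Bardeen and Hayward classes do so less well.
3. The Simpson-Visser ACS decreases with the regularity parameter.

Analytic formulas are available at low frequency [11] and, through Regge poles, at high frequency [12,13]. Individual greybody factors have been studied under small bumps [14] and under first-order deformations [15]; see [16] for a review. We know of no estimate for the total ACS that is uniform over the whole frequency axis. The difficulty is that a deformation of size $\epsilon$ changes the partial waves near the barrier top by an amount of order $\epsilon\omega$.

In this paper we prove such an estimate (Theorem 1). We use it to establish the first finding for all non-extremal charges at both ends of the spectrum, and at every frequency for $\nu=1$ and small charge (Theorem 2). We give a sharp all-frequency form of the second finding (Theorem 3). We also show that the first finding does not extend to the whole Fan-Wang class, and that the third fails for the Simpson-Visser metric (Theorem 4). No numerical computation is used.

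Section II describes the backgrounds and Sec. III the partial waves. Section IV derives the uniform estimate, Sec. V applies it, and Sec. VI lists what remains open.

We set $G=c=1$ and measure lengths in units of $2M$, unless $M$ is displayed. Below, $C$ and $c$ denote positive constants independent of frequency and multipole, and $a\asymp a'$ means $ca'\le a\le Ca'$. As in [10], the Maxwell field is a test field on every background, including RN.

## II. The two classes of regular black holes

We consider
$$ds^2=-f\,dt^2+p^{-1}dr^2+r^2d\Omega^2,\qquad dx=\frac{dr}{\sqrt{fp}},\qquad W=\frac f{r^2}.\tag{1}$$
The metric depends on parameters $\epsilon$ in a compact box. We assume the following.

* **(A1)** $f$ and $p$ are smooth in $(r,\epsilon)$, are positive for $r>r_h(\epsilon)$, and have simple zeros at $r_h$.
* **(A2)** $f-1$ and $p-1$ are $O(1/r)$, and remain so under repeated application of $r\partial_r$ and $\partial_\epsilon$.
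* **(A3)** $W$ has exactly one critical point in $r>r_h$, a nondegenerate maximum.

We place $x=0$ at this maximum and write
$$W=b^{-2}\left[1-\beta^2x^2/b^2+O(x^3)\right].\tag{2}$$
Here $b$ is the critical impact parameter and $\beta/b$ is the Lyapunov exponent of the photon orbit.

A dot denotes a derivative in $\epsilon$, taken at fixed $x$ in the case of $W$. The functions $W$ and $\dot W$, with their $x$-derivatives, decay exponentially as $x\to-\infty$. As $x\to+\infty$, both $W-x^{-2}$ and $\dot W$ are $O(x^{-3}\ln x)$, and each $x$-derivative gains a factor $1/x$.

### A. Fan-Wang class

As in [10], we fix the Fan-Wang exponent $\mu=3$, so that
$$f=p=1-\frac1r\left(1+\frac{\epsilon}{r^\nu}\right)^{-3/\nu},\qquad \epsilon=q^\nu,\quad\nu>0.\tag{3}$$
The values $\nu=1,2,3$ give the new, Bardeen and Hayward classes. Conditions (A1) and (A2) hold for $0\le q\le q_1$, where $q_1$ is any number below the extremal charge $q_{\rm crit}$.

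To check (A3), put $u=1/r$. Then
$$\frac{dW}{du}=2u\left[1-\tfrac32u(1+\epsilon u^\nu)^{-1-3/\nu}\right].$$
The bracket is positive at $u=0$ and negative at the horizon. The logarithm of the subtracted term is concave in $\ln u$. Hence the bracket has exactly one zero in between, and that zero is simple.

For RN we write $f=p=1-1/r+e/r^2$, where $e=Q^2/4M^2<1/4$.

### B. Simpson-Visser class

In terms of the areal radius, the metric of [4] has
$$f=1-\frac1r,\qquad p=\left(1-\frac{r_0^2}{r^2}\right)f,\qquad 0\le r_0<1.\tag{4}$$
It satisfies (A1)–(A3), with $b=3\sqrt3M$ and $\beta=(1-r_0^2/9M^2)^{1/2}$.

The functions printed in [10] are instead $f=(1-r_0^2/r^2)^{-1}(1-1/r)$ and $p=1-1/r$. They describe a different geometry, whose barrier height grows with $r_0$. We use (4).

## III. Partial wave analysis of the gauge field

Both gauge-invariant amplitudes of [10] satisfy
$$\psi''+(\omega^2-\lambda W)\psi=0,\qquad\lambda=L^2=l(l+1),\tag{5}$$
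where a prime denotes $d/dx$. The ACS is [17]
$$\sigma(\omega)=\frac{\pi}{\omega^2}\sum_{l\ge1}(2l+1)\Gamma_l,\qquad\Gamma_l=|T|^2.\tag{6}$$

To define $T$, let $\psi_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$, and let $\mathcal W=\psi_-\psi_+'-\psi_-'\psi_+$. Then
$$T=2i\omega/\mathcal W,\qquad T\psi_\mp=\bar\psi_\pm+R_\pm\psi_\pm,\qquad |R_\pm|^2=1-\Gamma_l.$$
Variation of constants gives $\dot{\mathcal W}=-\lambda\int\dot W\psi_+\psi_-\,dx$. With $G=iT\psi_+\psi_-/2\omega$, this becomes
$$\dot\Gamma_l=-2\lambda\Gamma_l\int\dot W\,\mathrm{Re}\,G\,dx,\qquad \mathrm{Re}\,G=-\frac{\mathrm{Im}(R_\pm\psi_\pm^2)}{2\omega}.\tag{7}$$

Let $\Psi$ be either of the scattering states $\Psi_\pm=T\psi_\pm$. We use four elementary facts.

**(a)** The function $\mathcal E=|\Psi'|^2+(\omega^2-\lambda W)|\Psi|^2$ satisfies $\mathcal E'=-\lambda W'|\Psi|^2$. It therefore increases with $|x|$ on each side of the origin. Its limits at $\pm\infty$ are at most $4\omega^2$.

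**(b)** The function $|\Psi|^2$ is convex wherever $\lambda W\ge\omega^2$.

**(c)** Let $S$ solve (5) with $S(x_1)=0$ and $S'(x_1)=1$. The flux of $\Psi$ is $\pm\omega\Gamma_l$, so
$$\omega\Gamma_l|S(x_2)|=\left|\mathrm{Im}\,\bar\Psi(x_1)\Psi(x_2)\right|.$$

**(d)** We have $\Gamma_l|G|=\Gamma_l^{1/2}|\Psi_+\Psi_-|/2\omega$.

Suppose now that $b\omega\le L$, so that the wave has to tunnel. By (a), $|\Psi|^2\le8$ wherever $\lambda W\le\omega^2/2$, and $|\Psi'|\le2\omega$ throughout the classically allowed region. The set where $\lambda W\ge\omega^2/2$ lies in $|x|\le CL/\omega$. Together with (b), this gives $|\Psi|\le CL$ everywhere. Hence
$$\Gamma_l\le\frac{CL^2}{\omega|S(x_2)|},\qquad\Gamma_l|G|\le\frac{CL^2}{\omega}\Gamma_l^{1/2},\qquad|\dot\Gamma_l|\le\frac{CL^4}{\omega}\Gamma_l^{1/2}.\tag{8}$$

## IV. Quantifying the absorption cross section uniformly in frequency

### A. Low frequencies

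On $1\le x\le c/\omega$ we have $\lambda W-\omega^2\ge\gamma(\gamma-1)/x^2$, for some $\gamma>1$ with $\gamma\asymp L$. Take $x_1=1$ in (c). Sturm comparison gives $S\ge(x^\gamma-x^{1-\gamma})/(2\gamma-1)$ on this interval. By (8), there is then a fixed $l_0$ such that
$$\sum_{l>l_0}l^3\left(\Gamma_l+|\dot\Gamma_l|\right)=O(\omega^5)\qquad(\omega\to0).\tag{9}$$

Now fix $l\le l_0$. The integrals $\int_1^\infty x|W-x^{-2}|\,dx$ and $\int_{-\infty}^1|x|W\,dx$ are finite. The standard Volterra estimates about the Riccati-Bessel and free solutions [18] therefore give, for $\omega\le1$,
$$\begin{aligned}
&|\psi_-|\le C\Big(\frac{x}{1+\omega x}\Big)^{l+1},&&|\omega^l\psi_+|\le C\Big(\frac{1+\omega x}{x}\Big)^{l}&&(x\ge1),\\
&|\psi_-|\le C,&&|\omega^l\psi_+|\le C(1+|x|)&&(x\le1).
\end{aligned}$$
They also give the limits $\psi_-\to\phi_l$ and $\omega^l\psi_+\to i^l(2l-1)!!\,\chi_l$, locally uniformly and with one derivative. Here $\phi_l$ and $\chi_l$ are static solutions. The first equals $1$ at the horizon and grows as $A_lr^{l+1}$, with $A_l>0$. The second decays as $r^{-l}$.

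The bounds imply $|\omega^l\psi_+\psi_-|\le C(1+|x|)$, which is integrable against $\dot W$. By dominated convergence, $\omega^l\mathcal W$ converges together with its $\epsilon$-derivative, uniformly in $\epsilon$. Thus
$$\Gamma_l/\omega^{2l+2}\to4\big[(2l+1)!!\,A_l\big]^{-2}$$
in $C^1$ as a function of $\epsilon$. With (9), we obtain
$$\sigma=\omega^2[\alpha+o(1)],\qquad\dot\sigma=\omega^2[\dot\alpha+o(1)],\qquad\alpha=\frac{4\pi}{3A_1^2}.\tag{10}$$
For Schwarzschild $\phi_1=r^2$, which reproduces the known coefficient [11].

We also need the variation of $A_1$. The static dipole equation is
$$\partial_r\phi=gv,\qquad\partial_rv=w\phi,\qquad g=(fp)^{-1/2},\quad w=2r^{-2}\sqrt{f/p}.$$
Let $(\phi,v_\phi)$ be the regular solution and $(\chi,v_\chi)$ the decaying one, normalized by $v_\phi\chi-v_\chi\phi=1$. Then $\phi,\chi,v_\phi>0$ and $v_\chi<0$. Suppose that $r_h$ does not depend on $\epsilon$, and take dots at fixed $r$. Integrating $\partial_r(\dot v_\phi\chi-v_\chi\dot\phi)$ gives
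$$\frac{\dot A_1}{A_1}=\int_{r_h}^\infty\left(\dot w\,\phi\chi+\dot g\,v_\phi|v_\chi|\right)dr.\tag{11}$$

### B. High frequencies

Define
$$z=b\omega,\qquad t=\frac{z^2-L^2}{2\beta L},\qquad y=\frac{\sqrt{\beta L}}{b}\,x.$$
Equation (5) becomes
$$\psi_{yy}+K\psi=0,\qquad K=2t+U,\qquad U=\frac L\beta(1-b^2W)\asymp\min(y^2,L).\tag{12}$$
As $L\to\infty$, $U\to y^2$ locally uniformly. The limiting parabolic barrier has transmission probability $F(t)=(1+e^{-2\pi t})^{-1}$ [19].

**Lemma.** *Fix $\omega_0>0$. The following hold uniformly in $\epsilon$ and in $\omega\ge\omega_0$.*

1. *If $t\ge1$, then $1-\Gamma_l+|\dot\Gamma_l|/L\le C/t^2$.*
2. *If $t\le1$, then $\Gamma_l+|\dot\Gamma_l|/L\le Ce^{-c|t|}$.*
3. *If $L\to\infty$ with $t$ bounded, then $\Gamma_l=F(t)+o(1)$ and $\dot\Gamma_l/L=\dot bF'(t)/(\beta b)+o(1)$.*

*Proof.* If $t\le1$ and $L$ is bounded, then $\omega$ lies in a compact set and part 2 follows by continuity. We may therefore take $L$ large whenever $t\le1$.

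*Deep tunnelling.* For $t\le-1$ we have $K\le-|t|$ on $|y|\le c|t|^{1/2}$. Across this interval, the solution $S$ of (c), written in the variable $y$, grows to at least
$$|t|^{-1/2}\sinh(2c|t|).\tag{13}$$
If $t\le-L^{1/4}$, all powers of $L$ in (8) are absorbed by this exponential, and part 2 follows. From now on $t\ge-L^{1/4}$.

*The outer region.* Set $y_0=0$ if $t\ge1$, and $y_0=C_0(1+|t|)^{1/2}$ otherwise. Choose $C_0$ so large that $K\ge1$ and $K\asymp\min(y^2,L)+|t|$ for $|y|\ge y_0$. For $y\ge y_0$ we claim that
$$\int_y^\infty\left(|K_{yy}|K^{-3/2}+K_y^2K^{-5/2}\right)dy\le\frac{C}{K(y)}.\tag{14}$$
Below $\sqrt L$, this follows from $|K_{yy}|\le C$ and $|K_y|\le Cy$. Above $\sqrt L$, it follows from $K\asymp L+|t|$, $\int|K_{yy}|\,dy\le C\sqrt L$ and $\int K_y^2\,dy\le CL^{3/2}$. The same holds on the left.

Let $\varphi_\pm$ be the multiples of $\psi_\pm$ with unit flux in $y$. Olver's theorem ([20], Ch. 6, Thm. 2.2) bounds the relative error of the Liouville-Green approximation by $e^{\mathcal V}-1$, where $\mathcal V$ is at most a constant times the integral (14). Up to constant phases, we obtain for $\pm y\ge y_0$
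$$\varphi_\pm=K^{-1/4}e^{\pm i\int\sqrt K}\,[1+O(1/K)],\qquad\partial_y\varphi_\pm=\pm iK^{1/4}e^{\pm i\int\sqrt K}\,[1+O(1/K)].\tag{15}$$

Let $\hat G=G\,dy/dx$. Equation (7) becomes
$$\dot\Gamma_l=-\frac{2b^2L}{\beta}\,\Gamma_l\int\dot W\,\mathrm{Re}\,\hat G\,dy.\tag{16}$$
Up to those phases, $\mathrm{Re}\,\hat G=-\frac12\mathrm{Im}(R_\pm\varphi_\pm^2)$. For $y_0\le y_1\le\sqrt L$ we have
$$\left|\int_{|y|\ge y_1}\dot W\,\mathrm{Re}\,\hat G\,dy\right|\le\frac{C|R_\pm|}{K(y_1)}.\tag{17}$$
Indeed, integrate the leading term of (15) by parts. It is controlled by the total variation of $\dot W/K$, which is at most $C/K(y_1)$. The error term is controlled by $\int|\dot W|K^{-3/2}dy$, which obeys the same bound because $\dot W$ is bounded and integrable in $x$.

*Part 1.* Evaluating the Wronskians at $y=0$ with (15) gives $|R_\pm|\le C/t$. Now apply (16) and (17) with $y_1=0$.

*Part 2.* By (15), the states $T\varphi_\pm$ are $O(1)$ at $|y|=y_0$, and their derivatives are $O((1+|t|)^{1/4})$ there. Facts (a) and (b) then bound the states by $C(1+|t|)$ on $|y|\le y_0$. Fact (c) and (13) give $\Gamma_l\le Ce^{-c|t|}$. In (16), use (d) for $|y|\le y_0$ and (17) for $|y|\ge y_0$.

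*Part 3.* The Cauchy data of $\varphi_\pm$ at $\pm y_0$ are bounded. Any subsequential limit solves $\varphi_{yy}+(y^2+2t)\varphi=0$ and satisfies (15), which determines it up to a phase. Hence $\Gamma_l\to F(t)$, and $\hat G$ converges locally uniformly.

By (17), the region $|y|\ge y_1$ contributes $O(y_1^{-2})$ to the integral in (16), uniformly in $L$. Also $\dot W(0)=-2\dot b/b^3$. It follows that
$$\dot\Gamma_l/L=\dot bJ(t)/(\beta b)+o(1),$$
where the continuous function $J$ does not depend on the metric.

To identify $J$, apply this to the Schwarzschild family with varying mass, for which $\beta=1$ and $\dot t=(L\dot b/b)[1+o(1)]$. There $\Gamma_l\to F$ and $\partial_t\Gamma_l\to J$, uniformly for bounded $t$. Hence $J=F'$. ∎

We now sum over $l$, using $|t|\ge|z-L|/2\beta$. Compare $\Gamma_l$ with the sharp cutoff $\Theta(z-l-\frac12)$. By parts 1 and 2, the terms with $|z-L|>D$ contribute $O(z/D)$ to $\sum(2l+1)(\Gamma_l-\Theta)$, and $O(z^2/D)$ to $\sum(2l+1)\dot\Gamma_l$. For the remaining terms, part 3 applies with $t=(z-l-\frac12)/\beta+O(1/z)$.

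Let $z\to\infty$ and then $D\to\infty$. We obtain
$$\sigma=\pi b^2\left[1+\frac{2\Phi_\beta(z)+o(1)}{z}\right],\qquad\dot\sigma=2\pi b\dot b\,\Pi_\beta(z)+o(1),\tag{18}$$
where
$$\Pi_\beta(z)=\frac{\pi}{2\beta}\sum_{n\in\mathbb Z}\mathrm{sech}^2\frac{\pi(z-n-\frac12)}{\beta},$$
$$\Phi_\beta(z)=\lfloor z+\tfrac12\rfloor-z+\sum_{n\in\mathbb Z}\Big[F\Big(\frac{z-n-\frac12}{\beta}\Big)-\Theta(z-n-\tfrac12)\Big].$$
The function $\Phi_\beta$ is odd and periodic, with derivative $\Pi_\beta-1$. Poisson summation therefore gives
$$\Phi_\beta(z)=\sum_{n\ge1}\frac{(-1)^n\beta}{\sinh\pi n\beta}\sin2\pi nz.\tag{19}$$
Its first term, with $1/\sinh\pi\beta$ replaced by $2e^{-\pi\beta}$, is the sinc approximation of [12]. What matters below is the differentiated formula in (18), in which the periodic function $\Pi_\beta$ is strictly positive.

On compact frequency intervals, part 2 of the Lemma shows that (6) and its $\epsilon$-derivative converge uniformly. We have proved the following.

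**Theorem 1.** *Under (A1)–(A3), $\partial_\epsilon\ln\sigma$ is continuous in $(\omega,\epsilon)$, and*
$$\sup_{\omega>0,\ \epsilon}|\partial_\epsilon\ln\sigma|<\infty.$$
*Uniformly in $\epsilon$, this derivative tends to $\dot\alpha/\alpha$ as $\omega\to0$, and equals $2(\dot b/b)\Pi_\beta(b\omega)+o(1)$ as $\omega\to\infty$.*

## V. Analytical evaluation for the two classes

### A. First order in the charge

Between the two limits we need an exact statement about the sign.

**Proposition.** *For the RN family at $e=0$, for every $\omega>0$ and $l\ge1$,*
$$\partial_e\Gamma_l\le-2\,\Gamma_l(1-\Gamma_l)<0.\tag{20}$$

The proof uses three ideas from the literature. The first is a field redefinition of the kind used by Kimura [21]. The second is continuation through $r=0$, as in the monodromy method [22]; see also [23]. The third is monotonicity of the modulus of a wave, which goes back to Hartman [24]. We derive each step in the form needed.

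*Step 1: the charge acts as a mass.* Introduce an auxiliary mass $m$ and write the radial equation as
$$\partial_rY=\mathsf AY,\qquad Y=\begin{pmatrix}\psi\\ f\partial_r\psi\end{pmatrix},\qquad\mathsf A=\begin{pmatrix}0&1/f\\ \lambda/r^2+m^2-\omega^2/f&0\end{pmatrix}.$$
At $e=m=0$, with $f=1-1/r$, direct substitution shows that
$$\partial_e\mathsf A-4\omega^2\partial_{m^2}\mathsf A=\partial_r\mathsf X+[\mathsf X,\mathsf A],$$
where
$$\mathsf X=\begin{pmatrix}-f&\xi\\ \xi\,(\lambda f/r^2-\omega^2)-f/r^2&f\end{pmatrix},\qquad\xi=\frac1{r-1}+2r+1+\frac1\lambda.$$

Let $Y_+$ be outgoing at infinity and $Y_-$ ingoing at the horizon. Both may be chosen analytic in $e$ and $m^2$. The identity shows that
$$Z_\pm=\partial_eY_\pm-4\omega^2\partial_{m^2}Y_\pm-\mathsf XY_\pm$$
solve the unperturbed system. The solution $Z_+$ decays exponentially as $r\to i\infty$, so it is a multiple of $Y_+$. The solution $Z_-$ is $(r-1)^{-i\omega}$ times a polynomial in $\ln(r-1)$ with meromorphic coefficients. It cannot contain the solution with exponent $+i\omega$, so it is a multiple of $Y_-$.

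In terms of the fluxes $j=\mathrm{Im}(\bar\psi f\partial_r\psi)$,
$$\Gamma_l=\frac{4|j_+j_-|}{|\det(Y_-,Y_+)|^2}.$$
This is unchanged by rescaling $Y_\pm$, and by applying the same real unimodular matrix to both. Since $\mathsf X$ is real and traceless,
$$\partial_e\Gamma_l=4\omega^2\,\partial_{m^2}\Gamma_l\qquad(e=m=0).\tag{21}$$

*Step 2: a flux balance.* Set $e=0$ and take $m^2$ real and small. Put $k=\sqrt{\omega^2-m^2}$ and $\eta=(\omega^2+k^2)/2k=\omega+O(m^4)$. The outgoing solution satisfies $\psi\sim e^{ikr}r^{i\eta}$ throughout $0\le\arg r\le\pi$. We continue it through the upper half plane.

Its flux is constant on each of the intervals $(1,\infty)$, $(0,1)$ and $(-\infty,0)$. It equals $k$ on the first and $ke^{-2\pi\eta}$ on the last.

Near the horizon, write $\psi\simeq B_+(r-1)^{i\omega}+B_-(r-1)^{-i\omega}$. Then
$$k=\omega(|B_+|^2-|B_-|^2),\qquad\Gamma_l^{-1}-1=\omega|B_-|^2/k.$$
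The flux on $(0,1)$ is
$$\omega\left(e^{-2\pi\omega}|B_+|^2-e^{2\pi\omega}|B_-|^2\right)=ke^{-2\pi\omega}-2k\sinh(2\pi\omega)\left(\Gamma_l^{-1}-1\right).$$

Near $r=0$, the Frobenius expansion reads
$$\psi=\psi(0)(1+\lambda r)+O(r^2\ln r),\qquad f\partial_r\psi=\psi(0)\Big(-\frac\lambda r+\lambda^2\ln r\Big)+\text{const}+o(1).$$
The flux therefore increases by $\pi\lambda^2|\psi(0)|^2$ on passing to negative $r$. For $r\le0$, define $P=e^{2\pi\eta}|\psi|^2/k$. Equating the two values of the flux on $(-\infty,0)$ gives
$$2\sinh(2\pi\omega)\left(\Gamma_l^{-1}-1\right)=\pi\lambda^2e^{-2\pi\eta}P(0)+e^{-2\pi\omega}-e^{-2\pi\eta}.\tag{22}$$

*Step 3: the sign.* On $r<0$, use the coordinate $\tau=|r|-\ln(1+|r|)>0$. The equation becomes
$$\varphi_{\tau\tau}=(V-\omega^2)\varphi,\qquad V=f\,(\lambda/r^2+m^2),\qquad f=1+1/|r|.$$
Here $P=|\varphi|^2$ for the outgoing solution $\varphi$ of unit flux. Fix $\tau_0>0$ and write $\varphi=\sqrt P\,e^{i\vartheta}$, with $\vartheta=\int_{\tau_0}^\tau d\tau/P$.

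The logarithmic derivative $\mathcal M=\varphi_\tau/\varphi$ has imaginary part $1/P$. Under a variation $\delta V$ it satisfies $(\varphi^2\delta\mathcal M)_\tau=\varphi^2\delta V$. We integrate this up to $\vartheta=N\pi$, take the imaginary part, and let $N\to\infty$. The asymptotic expansion at infinity may be differentiated in $\tau$ and in $m^2$, so $\delta\mathcal M\to i\,\delta k$. At $m=0$ this gives
$$\delta\ln P(\tau_0)=-\frac{\delta k}{\omega}+\lim_{N\to\infty}\int_0^{N\pi}\delta V\,P^2\sin2\vartheta\,d\vartheta.\tag{23}$$

First take a translation, $\delta V=V_\tau$ and $\delta k=0$. The function $-V_\tau=\lambda f(2|r|^{-3}+3|r|^{-4})$ is positive and decreasing. Moreover $P=\omega^{-1}[1+\lambda/(2\omega^2r^2)+\dots]$, so $P_\tau<0$ for large $\tau$.

Suppose that $P_\tau$ had a largest zero $\tau_0$. Then $|V_\tau|P^2$ would be strictly decreasing beyond $\tau_0$. In each period of $\sin2\vartheta$ the first lobe would outweigh the second, and (23) would give $P_\tau(\tau_0)<0$. This is a contradiction. Hence $P$ is decreasing for all $\tau$. In particular $P(0)>0$, and (22) gives $\Gamma_l<1$.

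Next vary $m^2$, so that $\delta V=f$ and $\delta k=-1/2\omega$. Since $fP^2$ is decreasing, every period contributes positively to (23). Thus $\partial_{m^2}\ln P(\tau_0)\ge1/2\omega^2$. The Frobenius solutions at $r=0$ are analytic in $m^2$, so we may let $\tau_0\to0$.

Finally, $\partial_{m^2}\eta=0$ at $m=0$. Equations (21) and (22) then give
$$\partial_e\ln\left(\Gamma_l^{-1}-1\right)=4\omega^2\,\partial_{m^2}\ln P(0)\ge2,$$
which is (20). ∎

### B. Dependence on the Fan-Wang charge

**Theorem 2.** *(i) For every $\nu>0$ and $q_1<q_{\rm crit}$, there are $\omega_1,\omega_2>0$ such that $\sigma$ is strictly decreasing in $q\in[0,q_1]$ at each frequency outside $[\omega_1,\omega_2]$.*

*(ii) For $\nu=1$, there is $q_0>0$ such that*
$$-C\le\partial_q\ln\sigma(\omega)\le-c\qquad\text{for all }\omega>0,\quad0\le q\le q_0.\tag{24}$$

*Proof.* (i) At fixed $r$ we have $\partial_\epsilon f>0$. Hence $\dot b<0$ and $\dot r_h<0$.

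Now rescale to $\rho=r/r_h$ and put $\delta=\epsilon/r_h^\nu$, so that $\dot\delta>0$. Then
$$f=1-\frac1\rho\left(\frac{1+\delta}{1+\delta\rho^{-\nu}}\right)^{3/\nu},$$
and $\partial_\delta f<0$ for $\rho>1$. Apply (11) in the variable $\rho$, where $\dot w=0$ and $\dot g>0$. It shows that $r_h^2A_1$ has a positive derivative. Since $\dot r_h<0$, we conclude that $\dot\alpha<0$.

The function $\Pi_\beta$ is bounded below by a positive constant. Theorem 1 therefore gives $\partial_\epsilon\ln\sigma\le-c$ outside a compact frequency interval, uniformly in $q\le q_1$.

(ii) For $\nu=1$ we have $\partial_qf=3/r^2$ at $q=0$. By (7), the first variation of each $\Gamma_l$ is three times that of the RN family. The Proposition gives $\partial_q\ln\sigma<0$ at $q=0$ for every $\omega$. By continuity, $\partial_q\ln\sigma\le-c$ on the compact interval $[\omega_1,\omega_2]$ for all small $q$. Part (i) covers the other frequencies, and the lower bound is Theorem 1. ∎

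For $\nu>1$, Theorem 1 gives $\ln(\sigma/\sigma_{\rm Schw})=O(q^\nu)$ uniformly in $\omega$. Comparing with (24), we see that at equal small charge the new class absorbs strictly less than the Bardeen, Hayward and Schwarzschild BHs at every frequency.

### C. Correspondence with Reissner-Nordström

For a Fan-Wang BH and an RN BH of the same mass, with $0\le Q<M$, define
$$\mathcal D(q,Q)=\sup_{\omega>0}\left|\ln\frac{\sigma_{\rm FW}(\omega;q)}{\sigma_{\rm RN}(\omega;Q)}\right|.$$

**Theorem 3.** *Fix $\nu>0$ and let $q\to0$. Then $\mathcal D(q,0)\asymp q^\nu$, and*
$$\inf_Q\mathcal D(q,Q)\asymp\begin{cases}q^2,&\nu=1,\\ q^\nu,&\nu\ne1.\end{cases}\tag{25}$$
*For $\nu=1$, the order $q^2$ is attained at $Q^2=6Mq$.*

*Proof.* The limits $\omega\to0$ and $\omega\to\infty$ show that $\mathcal D$ is at least the difference in $\ln\alpha$, and at least the difference in $\ln b^2$.

Consider the variation $\dot f=\dot p=r^{-1-\nu}$ of Schwarzschild, and write $\partial_\epsilon(\ln\alpha,\ln b^2)=-\mathbf n_\nu$ with $\mathbf n_\nu=(a_\nu,h_\nu)$. Evaluating $\dot f/f$ at $r=3/2$ gives $h_\nu=2(2/3)^\nu$. The horizon moves at the rate $\dot r_h=-1$. Rescaling by $r_h$ and using (11) gives
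$$a_\nu=4+2\int_1^\infty\left(r^{-1}-r^{-1-\nu}\right)\frac{v_\phi|v_\chi|}{f^2}\,dr.$$
Thus $a_\nu$ is positive and increasing in $\nu$, while $h_\nu$ is positive and decreasing. No two of the vectors $\mathbf n_\nu$ are parallel.

Theorem 1 gives $\mathcal D(q,0)\le Cq^\nu$, and $h_\nu\neq0$ gives the reverse bound.

Let $\nu\ne1$, and suppose that $\mathcal D=o(q^\nu)$ along some sequence $q\to0$. The RN impact parameter decreases strictly with $e$, with nonzero slope at $e=0$. Hence $e=O(q^\nu)$. Expanding both end limits then gives
$$\frac3\nu q^\nu\,\mathbf n_\nu-e\,\mathbf n_1=o(q^\nu),$$
which is impossible.

Let $\nu=1$. Consider the family
$$f=p=1-\frac1r+\frac{e_1}{r^2}+\frac{e_2}{r^3}\,\varkappa(q/r),\qquad\varkappa(s)=\frac{1+\frac43s+\frac12s^2}{(1+s)^3}.$$
It satisfies (A1)–(A3) for small $e_1$, $e_2$ and $q\ge0$. It is RN for $e_2=0$, and it is exactly (3) for $(e_1,e_2)=(3q,-6q^2)$.

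Theorem 1, applied to the parameter $e_2$, gives $\mathcal D\le Cq^2$ at $e=3q$, that is, at $Q^2=6Mq$. Conversely, suppose that $\mathcal D=o(q^2)$ along a sequence. Matching $b$ forces $e-3q=O(q^2)$. Matching both end limits then gives
$$(e-3q)\,\mathbf n_1+6q^2\,\mathbf n_2=o(q^2),$$
which is again impossible. ∎

Thus, for $\nu=1$, a suitable RN charge removes the whole leading deviation from Schwarzschild at all frequencies at once. For the Bardeen and Hayward classes, a fixed fraction of that deviation always remains.

### D. Failure of the ordering

**Theorem 4.** *(i) There is $\omega_*>0$ with the following property. On any interval $[\omega_a,\omega_b]\subset(0,\omega_*)$, the Fan-Wang derivative $\partial_\epsilon\sigma|_{\epsilon=0}$ changes sign at least $\frac2\pi(\omega_b-\omega_a)\ln\nu-C$ times for large $\nu$. In particular, for large $\nu$ and small $q$, the RBH absorbs more than Schwarzschild at some frequencies.*

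*(ii) For every $0<r_0<2M$, the Simpson-Visser ACS lies below that of Schwarzschild at low frequency, and crosses it infinitely often as $\omega\to\infty$.*

*Proof.* (i) Up to the positive factor $3/\nu$, the variation is $\dot f=u^{1+\nu}$, where $u=1/r$. Translating $x$ does not change $\Gamma_l$, so we may normalize $x$ at infinity. The unperturbed coordinate is then $x=r+\ln(r-1)$, and $W=u^2(1-u)$. At fixed $x$,
$$\dot W=u^{3+\nu}+W\frac{dW}{du}\int_0^u\frac{v^{\nu-1}\,dv}{(1-v)^2}.$$
Since $|dx|=|du|/W$, an integration by parts gives
$$\dot W\,|dx|=\left[3u^{\nu+1}+(\nu-1)\,u(3u-2)\int_0^u\frac{v^{\nu-1}\,dv}{1-v}\right]|du|.$$

Put $u=e^{-s/\nu}$. As $\nu\to\infty$, this measure tends to $E_1(s)\,ds$, where $E_1$ is the exponential integral. It is dominated by $C[E_1(s)+e^{-s}]\,ds$, because $(1-e^{-a})^{-1}\le1+1/a$. At fixed $s$ we have $x=1+\ln(s/\nu)+o(1)$, and $\psi_-=e^{-i\omega x}+o(1)$.

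Insert this in (7), and use (8) and the Lemma to dominate the sum over $l$. Uniformly on compact frequency intervals,
$$\dot\sigma=\mathrm{Im}\left[Z(\omega)\,e^{2i\omega\ln\nu}\right]+o(1),$$
where
$$Z(\omega)=\frac{\pi e^{-2i\omega}}{\omega^3}\int_0^\infty E_1(s)\,s^{-2i\omega}\,ds\;\sum_{l\ge1}(2l+1)\lambda\,\Gamma_lR_{-,l}.$$

The integral equals Euler's gamma function at $1-2i\omega$, divided by $1-2i\omega$, so it does not vanish. By Sec. IV A, the term $l=1$ dominates the sum as $\omega\to0$, and $|R_{-,1}|\to1$. Hence $Z$ is continuous and nonzero on some interval $(0,\omega_*)$. The phase advances by $2(\omega_b-\omega_a)\ln\nu+O(1)$ across $[\omega_a,\omega_b]$, which proves the claim.

(ii) Take $\epsilon=r_0^2$ in (4). The horizon is fixed, and both $\dot g$ and $\dot w$ are positive. By (11), $\alpha$ decreases strictly with $r_0$. This proves the low-frequency statement.

At high frequency the two BHs have the same $b$, so (18) gives
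$$\sigma_{\rm SV}-\sigma_{\rm Schw}=\frac{2\pi b^2}{z}\left[\Phi_\beta(z)-\Phi_1(z)+o(1)\right].$$
Here $\beta<1$, and $\beta/\sinh\pi\beta$ is strictly decreasing. By (19), $\Phi_\beta-\Phi_1$ is a nonzero odd periodic function. It therefore takes both signs in every period. ∎

The high-frequency part of (ii) is the EM counterpart of the scalar behaviour seen numerically in [7].

## VI. Conclusion and future outlook

We have controlled the dependence of the EM ACS on the metric over the entire frequency axis. For the Fan-Wang class with $\nu=1$ and small charge, the ACS decreases with the charge at every frequency. It also agrees with that of the RN BH with $Q^2=6Mq$ up to a uniform relative error of optimal order $q^2$. Among the Fan-Wang metrics (3), this gain in order occurs only for $\nu=1$, which is the case with a Maxwell weak-field limit.

A higher barrier does not by itself imply less absorption. Theorem 4 shows that monotonicity in the charge fails at intermediate frequencies for large $\nu$, so the frequency window in Theorem 2(i) cannot be removed in general. For the Simpson-Visser class, the regularity parameter changes the amplitude of the high-frequency oscillations and leaves their limit unchanged.

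Several questions remain open. Our argument does not give a numerical value for $q_0$. For the Bardeen and Hayward classes, and for $\nu=1$ at larger charge, we have proved monotonicity only outside a bounded frequency window. Extremal horizons are excluded. It would also be interesting to learn whether the RN correspondence survives when the photon of the nonlinear theory, coupled to metric perturbations, replaces the test field.
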